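\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\sC}{\mathscr C}
\newcommand{\sV}{\mathscr V}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The $L^2$ estimate for $k$-Cauchy-Fueter complexes]
{On the $L^2$ estimate and the Neumann problem for $k$-Cauchy-Fueter complexes over pseudoconvex domains in $\HH^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the non-homogeneous $k$-Cauchy-Fueter equation with an $L^2$ estimate on every smoothly bounded domain in $\HH^n$ that is pseudoconvex for each complex structure of $\HH^n$, in particular on every smoothly bounded convex domain. No strict positivity or finite type condition is imposed. The result holds in all degrees and in all Sobolev spaces, and it yields the Neumann operator and the Hodge-type decomposition. We deduce it from a theorem on arbitrary homogeneous elliptic systems with constant coefficients and simple characteristics. In contrast with H\"ormander's theorem for $\overline\partial$, smoothness of the boundary cannot be dropped: for $n\ge3$ and every $\theta<1$, the estimate fails on a convex domain with $C^{1,\theta}$ boundary.
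\end{abstract}
\maketitle

\section{\bf Introduction}

The $k$-Cauchy-Fueter operators $D_0=D_0^{(k)}$, $k=0,1,\ldots$, take the place of $\overline\partial$ in the function theory of $n$ quaternionic variables. For $n=1$ they are the Euclidean massless field operators, and for $k=1$ one gets Fueter's operator. When $n\geq2$ all of them are overdetermined. Their successive compatibility conditions form the $k$-Cauchy-Fueter complex \cite{Wa10}
\begin{equation}\label{eq:CF}
0\longrightarrow C^\infty(\Omega,\sV_0)\xrightarrow{D_0}C^\infty(\Omega,\sV_1)\xrightarrow{D_1}C^\infty(\Omega,\sV_2)\longrightarrow\cdots,
\end{equation}
which is recalled in section 2. The operator $D_k$ has order two and the others have order one. The basic problem is to solve, with estimates,
\begin{equation}\label{eq:main}
D_{j-1}u=f\qquad\text{under the condition}\qquad D_jf=0 .
\end{equation}

For $n=1$, Chang, Markina and Wang \cite{CMW} showed that the Neumann problem of (\ref{eq:CF}) is a regular boundary value problem, and obtained a Hodge-type decomposition on smooth domains. See \cite{Wa19} and \cite{LZ} for further results in this dimension. They did not expect regularity for $n\ge2$, and asked for $L^2$ estimates on domains in $\HH^n$. For $n\geq 2$ the equation is known to be solvable on convex domains without estimate \cite{Wa10}, and on the whole space with a Gaussian weight \cite{Wa17}. We answer their question.

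The space $\HH^n$ carries the complex structures $aI+bJ+cK$, $a^2+b^2+c^2=1$. We call a smoothly bounded domain {\it totally pseudoconvex} if it is Levi pseudoconvex for each of them. Convex domains are examples. For $s\in\R$, let $H^s(\Omega)$ be the space of restrictions to $\Omega$ of elements of $H^s(\R^{4n})$.

\begin{thm}\label{thm:CF}
Let $\Omega\subset\HH^n$ be a bounded totally pseudoconvex domain with smooth boundary. Let $k\ge0$, $j\ge1$, $s\in\R$, and let $m$ be the order of $D_{j-1}$. For every $f\in H^s(\Omega,\sV_j)$ with $D_jf=0$, the equation $D_{j-1}u=f$ has a solution satisfying
\[
\|u\|_{H^{s+m-1}(\Omega)}\le C\|f\|_{H^s(\Omega)},
\]
where $C$ depends only on $\Omega,k,j,s$. In particular, for $k\geq1$ the $k$-Cauchy-Fueter equation $D_0u=f$ is solvable with $\|u\|_{L^2}\le C\|f\|_{L^2}$.
\end{thm}

Regard the $D_j$ as maximal closed operators in $L^2(\Omega)$, and form the self-adjoint operator
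\[
\square_j=D_{j-1}D_{j-1}^*+D_j^*D_j .
\]
For $j=1$ and $k\ge2$, the equation $\square_1u=f$ is the $L^2$ formulation of the boundary value problem of \cite{CMW}, with boundary conditions $D_0^*(\nu)u=0$ and $D_1^*(\nu)D_1u=0$. Here $\nu$ is the outer unit normal.

\begin{thm}\label{thm:Hodge}
For $\Omega$, $k$, $j$ as in Theorem \ref{thm:CF}, $\square_j$ has a bounded inverse $N_j$, and every $\psi\in L^2(\Omega,\sV_j)$ has the orthogonal decomposition
\[
\psi=D_{j-1}D_{j-1}^*N_j\psi+D_j^*D_jN_j\psi .
\]
If $D_j\psi=0$, then $D_{j-1}^*N_j\psi$ is the solution of $D_{j-1}u=\psi$ of least norm.
\end{thm}

H\"ormander's estimate for $\overline\partial$ \cite{H65} needs no regularity of the boundary. Its quaternionic counterpart does.

\begin{thm}\label{thm:counter}
Let $n\ge3$ and $k\ge1$.
\begin{itemize}
\item[(1)] For every $0<\theta<1$ there is a bounded convex domain $\Omega\subset\HH^n$ with $C^{1,\theta}$ boundary on which $D_0$ does not have closed range in $L^2$. Hence some $f\in L^2$ with $D_1f=0$ is not of the form $D_0u$ with $u\in L^2$.
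\item[(2)] There is a smoothly bounded convex domain on which, for every $\delta>0$, the equation $D_0u=f$ cannot be solved with $\|u\|_{H^\delta}\le C\|f\|_{L^2}$.
\end{itemize}
\end{thm}

Theorem \ref{thm:CF} is a case of a general result. Let $R=\C[\zeta_1,\ldots,\zeta_N]$, $N\ge2$, act on distributions by $\zeta_a=-i\partial_{x_a}$. Let $M$ be a finitely generated graded $R$-module with a finite graded free resolution $F_j=\bigoplus_lR(-d_{jl})$. The transposed matrices form a complex of differential operators
\[
D_j:W^s_j\longrightarrow W^s_{j+1},\qquad W_j^s:=\bigoplus_lH^{s-d_{jl}}(\Omega).
\]
Every homogeneous system $D_0$ with constant coefficients, together with its compatibility operators, arises in this way. Let $V=\operatorname{supp}M\setminus\{0\}\subset\C^N$ be the characteristic variety. We say that $M$ is {\it elliptic with simple characteristics} if
\begin{itemize}
\item[(S1)] $V$ is a complex manifold, and outside the origin $M$ is a locally free $\mathcal O_V$-module;
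\item[(S2)] $\im\zeta\notin T_\zeta V$ for every $\zeta\in V$.
\end{itemize}
Condition (S2) implies that $V$ has no real points.

Let $h$ be the second fundamental form of $\partial\Omega$, extended complex bilinearly, with the sign for which $h\ge0$ on convex domains. The dot product on $\C^N$ is also bilinear. We call $\Omega$ {\it $V$-pseudoconvex} if at every boundary point
\begin{equation}\label{eq:Vpsc}
h(a,\overline a)\ge0\quad\text{whenever}\quad \zeta\in V,\ \ \nu\notin T_\zeta V,\ \ a\cdot T_\zeta V=0,\ \ a\cdot\nu=0 .
\end{equation}
For $\overline\partial$ this is Levi pseudoconvexity. The obstruction to solving (\ref{eq:main}) with one derivative less than the elliptic gain is
\[
\sC^j_s=\frac{\{f\in W^s_j;\ D_jf=0\}}{W_j^s\cap D_{j-1}W_{j-1}^{s-1}} .
\]

\begin{thm}\label{thm:general}
Let $M$ be elliptic with simple characteristics, let $\Omega\subset\R^N$ be a bounded $V$-pseudoconvex domain with smooth boundary, and let $j\ge1$, $s\in\R$.
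\begin{itemize}
\item[(1)] $\sC^j_s$ is finite dimensional, and the natural map $\sC^j_s\to\sC^j_{s-1}$ is an isomorphism.
\item[(2)] $\sC_s^j=0$ if $j>\ell+b-N$, where $\ell$ is the projective dimension of $M$ and $b$ is the largest degree with $H^b(\Omega,\C)\neq0$.
\end{itemize}
In particular, if $\Omega$ is convex, then $\sC^j_s=0$ for all $j\ge1$ and all $s$.
\end{thm}

The Neumann problem for general elliptic complexes goes back to Spencer \cite{Sp}. The estimates of H\"ormander \cite{H66}, Sweeney \cite{Sw}, Guillemin and Sternberg \cite{GS} and MacKichan \cite{Ma} are subelliptic, and rest on nondegeneracy or strict convexity conditions at the boundary. Theorem \ref{thm:general} allows the Levi forms to degenerate arbitrarily.

Several ideas in the proof are borrowed. Reduction to the boundary is used in \cite{H66,Sw}, and the Koszul model at a simple characteristic in \cite{GS}. The large weight $t|x|^2$ is due to H\"ormander \cite{H65} and Kohn \cite{Ko}; it was combined with the sharp G\aa rding inequality for $\overline\partial_b$ by Nicoara \cite{Ni}. Passing from finite dimensionality to topology is in the spirit of Ogus \cite{Og}. Our main point is the exact formula (\ref{eq:bracket}). It shows that the weight contributes a positive term even though the characteristic variety is curved.

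We do not claim that total pseudoconvexity is necessary. We leave open whether $N_j$ preserves Sobolev spaces, and whether Theorem \ref{thm:counter} (1) holds for $n=2$.

In section 2 we verify (S1) and (S2) for the complex (\ref{eq:CF}). In section 3 we replace the general problem by a pseudodifferential complex on the boundary and find its normal form. Section 4 contains the weighted estimate. The theorems are proved in section 5.

\section{\bf The $k$-Cauchy-Fueter operators}

\subsection{The $k$-Cauchy-Fueter complexes on $\HH^n$}
Identify $\HH^n$ with $\C^{2n}$ and put
\[
\nabla_A^{0'}=\partial_{\overline z_A}\quad(1\le A\le 2n),\qquad
\nabla^{1'}_{2l-1}=-\partial_{z_{2l}},\quad\nabla^{1'}_{2l}=\partial_{z_{2l-1}}\quad(1\le l\le n).
\]
Up to a constant factor and an orthogonal change of coordinates, these are the vector fields of \cite{CMW,Wa10}. For $0\neq\pi\in\C^2$, the fields $\pi_0\nabla^{0'}_A+\pi_1\nabla^{1'}_A$ span the space $T_\pi^{0,1}$ of $(0,1)$-vectors of one of the structures $aI+bJ+cK$.

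Let $d^{A'}=\sum_A\omega^A\wedge\nabla_A^{A'}$, where $(\omega^A)$ is a basis of $\C^{2n}$. View $\odot^r\C^2$ as the space of forms of degree $r$ in variables $s_0,s_1$. Then
\[
\sV_j=\begin{cases}\odot^{k-j}\C^2\otimes\bigwedge^j\C^{2n},&j\le k,\\ \odot^{j-k-1}\C^2\otimes\bigwedge^{j+1}\C^{2n},&j>k,\end{cases}
\qquad
D_j=\begin{cases}d^{0'}\partial_{s_0}+d^{1'}\partial_{s_1},&j<k,\\ d^{0'}d^{1'},&j=k,\\ s_0d^{0'}+s_1d^{1'},&j>k.\end{cases}
\]
For $k\ge1$, in suitable bases $u=(u_0,\ldots,u_k)$ and
\begin{equation}\label{eq:D0}
(D_0u)_{A,r}=\nabla_A^{0'}u_r+\nabla_A^{1'}u_{r+1},\qquad 0\le r<k .
\end{equation}

\subsection{The characteristic variety}
\begin{lem}\label{lem:CF}
The complex (\ref{eq:CF}) comes from a resolution of length at most $2n$ of a module $M_k$ which is elliptic with simple characteristics. Totally pseudoconvex domains are $V$-pseudoconvex. If $n=1$, every smooth domain is $V$-pseudoconvex.
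\end{lem}
\begin{proof}
The symbols of the $\nabla_A^{A'}$ are linear coordinates on $\C^{4n}$. They form a generic $(2\times2n)$-matrix $\varphi$, whose ideal $I_2$ of maximal minors has depth $2n-1$. The transposed symbol complex is the $k$-th complex of the Eagon-Northcott family of $\varphi$. By \cite[Theorem A2.10]{Ei} it resolves $M_0=R/I_2$, or $M_k=\operatorname{Sym}^k(\operatorname{coker}\varphi)$ if $k\ge1$. Its length is at most $2n$.

Near a point where some entry of $\varphi$ is nonzero, row and column operations reduce $\varphi$ to $\left(\begin{smallmatrix}1&0\\0&q\end{smallmatrix}\right)$. The row $q$ consists of $2n-1$ functions with independent differentials, and they generate $I_2$. So $M_k\cong R/I_2$ locally, $V$ is the manifold of matrices of rank one, and (S1) holds.

The Laplacian is a multiple of a sum of minors, so $\zeta\cdot\zeta=0$ on $V$. Hence $\zeta\cdot T_\zeta V=0$, whereas $\zeta\cdot\im\zeta=i|\im\zeta|^2\ne0$. This is (S2).

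Each $\zeta\in V$ lies in the annihilator of some $T^{0,1}_\pi$, and this annihilator is a linear subspace of $V\cup\{0\}$. So $a\cdot T_\zeta V=0$ implies $a\in T_\pi^{0,1}$. If also $a\cdot\nu=0$, then $h(a,\overline a)$ is a value of the Levi form for that complex structure. Finally, if $n=1$, then $a$ is a multiple of $\zeta$, and the conditions in (\ref{eq:Vpsc}) force $a=0$.
\end{proof}

\section{\bf Reduction to the boundary}

In sections 3 and 4, $M$ and $\Omega$ are as in Theorem \ref{thm:general}, and $j\ge1$ and $s$ are fixed. Put $Y=\partial\Omega$ and $\Lambda=(1-\Delta_Y)^{1/2}$. We identify covectors on $Y$ with tangent vectors in $\R^N$, and write $\Psi^r$ for pseudodifferential operators on $Y$ of order $r$ and type $(1,0)$.

\subsection{The boundary complex}
Since $V$ has no real points, the annihilator of $M$ contains forms $E_1,E_2,\ldots$ of a common degree $e\geq1$ without common nonzero real zero. Then $E=\sum\overline E_aE_a$ annihilates $M$ and is positive on $\R^N\setminus\{0\}$. The Dirichlet problem for $E(-i\partial)$ is uniquely solvable, by Plancherel's theorem. Put
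\[
\mathscr H^\sigma=\{u\in H^\sigma(\Omega);\ E(-i\partial)u=0\}.
\]
We use two standard facts about elliptic boundary problems (\cite{Se}, \cite[Chapter 11]{Gr}).

(a) For every real $\sigma$, the normalized Dirichlet data
\[
\gamma_\sigma u=\left(\Lambda^{\sigma-l-\frac12}(-i\partial_\nu)^lu|_Y\right)_{0\le l<e}
\]
define an isomorphism $\mathscr H^\sigma\to L^2(Y)^e$.

(b) If $A\in R$ is homogeneous of degree $d$, then $\gamma_{\sigma-d}A(-i\partial)\gamma_\sigma^{-1}$ is classical of order zero. At $|\xi|=1$ its principal symbol is the transpose of multiplication by $A(\xi+\tau\nu)$ on $\C[\tau]/(E^-)$, in the basis $1,\ldots,\tau^{e-1}$. Here $E^-$ is the monic factor of $E(\xi+\tau\nu)$ formed by its $e$ roots with $\im\tau<0$.

In (b), the dual of $\C[\tau]/(E^-)$ is the space of solutions of the model ordinary differential equation which decay along the inner normal.

\begin{lem}\label{lem:bdry}
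There are matrices $T,T'$ of classical operators of order one on $Y$, with $T'T=0$, such that
\begin{equation}\label{eq:bdry}
\sC^j_{s+r}\cong\frac{\{f\in H^r(Y);\ T'f=0\}}{H^r(Y)\cap TH^r(Y)},\qquad r\in\mathbb Z,
\end{equation}
compatibly with the maps induced by the inclusions of Sobolev spaces.
\end{lem}
\begin{proof}
Let $X$ be the graded $R$-module with components $X_r=H^{s-r}(\Omega)$, $r\in\mathbb Z$. Then $\Hom_R(F_j,X)_r=W_j^{s-r}$. The inclusions $X_r\subset X_{r+1}$ define an $R$-linear map of degree one, and $\sC^j_{s-r}$ is the image of the induced map
\[
\Ext^j_R(M,X)_r\longrightarrow\Ext^j_R(M,X)_{r+1}.
\]
Multiplication by $E$ is surjective on $X$: extend to a compactly supported distribution and convolve with a fundamental solution. Its kernel is $\mathscr H=\bigoplus_r\mathscr H^{s-r}$. Thus, with $\overline R=R/(E)$, we have $\Hom_R(\overline R,X)=\mathscr H$ and $\Ext^q_R(\overline R,X)=0$ for $q\geq 1$. The change of rings spectral sequence gives a natural isomorphism
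\[
\Ext_R^j(M,X)\cong\Ext^j_{\overline R}(M,\mathscr H).
\]

Let $G$ be a resolution of $M$ by finitely generated graded free $\overline R$-modules. By (a) and (b), $\Hom(G,\mathscr H)_0$ is a complex of classical operators $B_0,B_1,\ldots$ of order zero on $L^2(Y)$. The complex $\Hom(G,\mathscr H)_{-r}$ consists of the same operators acting on $H^r(Y)$. Take $T=B_{j-1}\Lambda$ and $T'=\Lambda B_j$.
\end{proof}

\subsection{The normal form of the symbols}
Let $(y_0,\xi_0)\in T^*Y$, $|\xi_0|=1$, and $\nu_0=\nu(y_0)$. Suppose that $\zeta_0=\xi_0+\tau_0\nu_0\in V$ with $\im\tau_0<0$. By (S2), $\nu_0\notin T_{\zeta_0}V$. So near $\zeta_0$ we can define $V$ by holomorphic functions $q_0,\ldots,q_c$, homogeneous of degree one and with independent differentials, such that $\nu_0\cdot\nabla q_0(\zeta_0)\ne0$. For $(\vartheta,\nu)\in\C^N\times\C^N$ near $(\xi_0,\nu_0)$, define $\tau=\tau(\vartheta,\nu)$ near $\tau_0$, and then $p_1,\ldots,p_c$, by
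\begin{equation}\label{eq:p}
q_0(\vartheta+\tau\nu)=0,\qquad p_m(\vartheta,\nu)=q_m(\vartheta+\tau\nu).
\end{equation}
These functions are holomorphic and homogeneous of degree one in $\vartheta$. The gradient of $p_m$ in $\vartheta$ is
\begin{equation}\label{eq:alpha}
\alpha_m(\nu,\zeta)=\nabla q_m(\zeta)-\frac{\nu\cdot\nabla q_m(\zeta)}{\nu\cdot\nabla q_0(\zeta)}\nabla q_0(\zeta),\qquad\zeta=\vartheta+\tau\nu .
\end{equation}
The vectors $\alpha_1,\ldots,\alpha_c$ are linearly independent and satisfy $\alpha_m\cdot\nu=0$.

\begin{lem}\label{lem:normal}
There are invertible classical operators $U_-,U,U_+$ of order zero such that, in a conic neighborhood of $(y_0,\xi_0)$, the pair of principal symbols of $UTU_-^{-1}$ and $U_+T'U^{-1}$ is a direct sum of blocks of the following kinds:
\begin{itemize}
\item[(i)] $\C\xrightarrow{|\xi|}\C\to0$, or $0\to\C\xrightarrow{|\xi|}\C$, or a block whose middle space is zero;
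\item[(ii)] $\bigwedge^{j-1}\C^c\to\bigwedge^j\C^c\to\bigwedge^{j+1}\C^c$, where both maps are $\sum_mp_m(\xi,\nu(y))\,e_m\wedge$, and the $p_m$ are given by (\ref{eq:p}) for some $\zeta_0$ as above.
\end{itemize}
\end{lem}
\begin{proof}
Let $\mathcal A$ be the ring of holomorphic germs in $(\vartheta,\nu)$ at $(\xi_0,\nu_0)$. The factor $E^-$ extends to a monic polynomial over $\mathcal A$. For each root $\tau_0$ of $E^-$ at the base point, let $\mathcal O_{\tau_0}$ be the ring of germs in $(\vartheta,\nu,\tau)$ at $(\xi_0,\nu_0,\tau_0)$. It is flat over $R$ by the substitution $\zeta=\vartheta+\tau\nu$, which is a submersion. By the Weierstrass theorems,
\[
\mathcal A[\tau]/(E^-)=\bigoplus_{\tau_0}\mathcal O_{\tau_0}/(E).
\]
Therefore $G\otimes_{\overline R}\mathcal A[\tau]/(E^-)$ is a free resolution over $\mathcal A$ of $\bigoplus_{\tau_0}M\otimes_R\mathcal O_{\tau_0}$.

The summand for $\tau_0$ vanishes unless $\xi_0+\tau_0\nu_0\in V$. In that case, by (S1), it is a sum of copies of
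\[
\mathcal O_{\tau_0}/(q_0,\ldots,q_c)\cong\mathcal A/(p_1,\ldots,p_c).
\]
The $p_m$ have independent differentials, so the minimal resolution of this module is their Koszul complex. A free resolution over a local ring is the sum of the minimal one and a trivial complex \cite[Theorem 20.2]{Ei}. Transpose, restrict to $(\vartheta,\nu)=(\xi,\nu(y))$ with $|\xi|=1$, and use (b). This gives the required changes of basis for the symbols near $(y_0,\xi_0)$.

After shrinking the neighborhood, the changes of basis extend to invertible matrix functions on the cosphere bundle which are homotopic to constants. Their quantizations have index zero, and become invertible after adding smoothing operators.
\end{proof}

\section{\bf The weighted estimate}

\subsection{Two conjugations}
Let $\phi=\frac12|x|^2$, restricted to $Y$. For $t\ge1$ and an operator $P$, write $P^t=e^{-t\phi}Pe^{t\phi}$. To compare different Sobolev spaces, fix a sign and put $J_\epsilon=(1+\epsilon\Lambda)^{\pm1}$, $0\le\epsilon\le1$. Define
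\[
T_\epsilon=(J_\epsilon TJ_\epsilon^{-1})^t,\qquad T'_\epsilon=(J_\epsilon T'J_\epsilon^{-1})^t .
\]
The difference $J_\epsilon TJ_\epsilon^{-1}-T$ is the product of a fixed operator of order zero and $\epsilon\Lambda(1+\epsilon\Lambda)^{-1}$. The latter is bounded in $\Psi^0$ \cite[Chapter XII]{Ta} and tends strongly to zero with $\epsilon$. So for fixed $t$, the differences $T_\epsilon-T_0$, $T_\epsilon'-T_0'$ and their adjoints are uniformly bounded on $L^2$ and tend strongly to zero.

Below, $C$ and $c_0$ are positive constants independent of $t$ and $\epsilon$, while $C_t$ may depend on $t$ but not on $\epsilon$. Call a family of operators {\it tame} if it is the sum of a family bounded in $\Psi^0$ and a family which, for each fixed $t$, is bounded in $\Psi^{-1}$. Products and adjoints of tame families are tame. So is $P^t$ when $P$ ranges over a bounded subset of $\Psi^0$. A tame family $B$ satisfies
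\begin{equation}\label{eq:tame}
\|Bg\|\le C\|g\|+C_t\|g\|_{-1}.
\end{equation}
For $P\in\Psi^1$ we have $P^t=P+t[P,\phi]$ modulo $\Psi^{-1}$. Consequently $[T_\epsilon,\chi]$ and $[T'_\epsilon,\chi]$ are tame for every scalar $\chi\in\Psi^0$.

All first order operators are given their maximal domains in $L^2(Y)$. By Friedrichs' lemma, smooth functions are dense in the joint graph norms, and Hilbert space adjoints agree with formal adjoints.

\subsection{The microlocal estimate}
With $U_-,U,U_+$ from Lemma \ref{lem:normal}, put
\[
S_\epsilon=U^tT_\epsilon(U_-^t)^{-1},\qquad S'_\epsilon=U_+^tT'_\epsilon(U^t)^{-1},
\]
\[
\cQ_\epsilon(g)=\|S_\epsilon^*g\|^2+\|S'_\epsilon g\|^2+\|g\|^2 .
\]
Then $S'_\epsilon S_\epsilon=0$, and the domain of $\cQ_\epsilon$ does not depend on $\epsilon$.

\begin{prop}\label{prop:local}
The point $(y_0,\xi_0)$ has a conic neighborhood $\Gamma$ such that, for every scalar $\chi\in\Psi^0$ with essential support in $\Gamma$ and every $g$ in the domain of $\cQ_\epsilon$,
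\begin{equation}\label{eq:local}
t\|\chi g\|^2\le C\cQ_\epsilon(g)+C_t\|g\|_{-1}^2 .
\end{equation}
\end{prop}
\begin{proof}
We may assume that $g$ is smooth. Let $P_m$ be scalar classical operators with principal symbols $p_m(\xi,\nu(y))$ near $\overline\Gamma$. Let $K,K'$ be the block operators obtained from Lemma \ref{lem:normal} on replacing $p_m$ by $P_m^t$ and $|\xi|$ by $\Lambda^t$. The families $K^*\chi-\chi S_\epsilon^*$ and $K'\chi-\chi S'_\epsilon$ are tame. So it suffices to prove, for $v=\chi g$ and in each block separately, that
\begin{equation}\label{eq:block}
t\|v\|^2\le C(\|K^*v\|^2+\|K'v\|^2+\|g\|^2)+C_t\|g\|_{-1}^2 .
\end{equation}
In a block of kind (i) this follows from ellipticity and interpolation.

Consider a block of kind (ii), and let $v_m$ be the contraction of $v$ with $e_m$. The anticommutation relations of the exterior algebra give
\begin{equation}\label{eq:Bochner}
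\|K^*v\|^2+\|K'v\|^2=\sum_m\|P_m^tv\|^2+\sum_{m,l}\left([P_m^t,(P_l^t)^*]v_l,v_m\right).
\end{equation}
Also $\sum_m\|v_m\|^2=j\|v\|^2$.

\smallskip
{\it Step 1: the symbol of the commutator.} For $(y,\xi)$ near $\overline\Gamma$ with $|\xi|\ge Ct$, set
\[
\vartheta=\xi-it\nabla_Y\phi,\qquad\tau=\tau(\vartheta,\nu(y)),\qquad\zeta=\vartheta+\tau\nu(y),\qquad p_m^t=q_m(\zeta).
\]
By Taylor's formula, $p_m^t=p_m+\frac ti\{p_m,\phi\}$ modulo symbols of order $-1$. The second term is the principal symbol of $t[P_m,\phi]$. Hence, near $\overline\Gamma$, the commutator $[P_m^t,(P_l^t)^*]$ differs by a tame family from an operator with symbol
\[
L_{ml}=\frac1i\{p_m^t,\overline{p_l^t}\}=\frac1i\left(\partial_\xi p_m^t\cdot\partial_y\overline{p_l^t}-\partial_yp_m^t\cdot\partial_\xi\overline{p_l^t}\right).
\]

We compute $L$ at the center of geodesic normal coordinates on $Y$, with orthonormal coordinate vectors $\mathbf e_\beta$. There $\partial_{y_\beta}\nu=\sum_\gamma h_{\beta\gamma}\mathbf e_\gamma$, the derivatives of the $\mathbf e_\beta$ are normal, and the Hessian of $\phi$ is $\phi''=I-(x\cdot\nu)h$. So modulo $\nu$,
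\[
\partial_{\xi_\beta}\zeta\equiv\mathbf e_\beta,\qquad
\partial_{y_\beta}\zeta\equiv\sum_\gamma W_{\beta\gamma}\mathbf e_\gamma,\qquad W:=\tau h-it\phi''.
\]
All derivatives of $\zeta$ are annihilated by $dq_0$, whereas $\nu$ is not. Therefore $\partial_y\zeta=W\partial_\xi\zeta$ exactly, and $\partial_yp_m^t=W\partial_\xi p_m^t$. Moreover $\partial_\xi p_m^t=\alpha_m(\nu,\zeta)$, by (\ref{eq:alpha}). Since $W$ is symmetric, we get $L_{ml}=-2(\im W)(\alpha_m,\overline{\alpha_l})$, that is,
\begin{equation}\label{eq:bracket}
L_{ml}=2t\,\alpha_m\cdot\overline{\alpha_l}+2\mu\,h(\alpha_m,\overline{\alpha_l}),\qquad\mu=-\im\tau-t\,x\cdot\nu .
\end{equation}
Here $\mu>0$ for $|\xi|\ge Ct$, because $\im\tau_0<0$.

\smallskip
{\it Step 2: use of pseudoconvexity.} Complete $q_0,\ldots,q_c$ by linear forms to a coordinate system near $\zeta_0$. Setting the $q_m$ equal to zero defines a homogeneous holomorphic retraction $\rho$ onto $V$. Put $\beta_m=\alpha_m(\nu,\rho(\zeta))$. These vectors annihilate both $\nu$ and $T_{\rho(\zeta)}V$, and $\nu\notin T_{\rho(\zeta)}V$. By (\ref{eq:Vpsc}), the matrix $h(\beta_m,\overline{\beta_l})$ is positive semidefinite. The $\alpha_m$ are independent, so
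\[
L^+:=\left(2t\,\alpha_m\cdot\overline{\alpha_l}+2\mu\,h(\beta_m,\overline{\beta_l})\right)_{m,l}\ \ge\ c_0t .
\]
The difference $\alpha_m-\beta_m$ is holomorphic in $\zeta$ and vanishes on $V$. As $q_0(\zeta)=0$, it is a combination of $p_1^t,\ldots,p_c^t$ with coefficients of order $-1$. It follows that
\[
L=L^++\sum_m\left(b_mp_m^t+\overline{p_m^t}\,b_m^*\right),
\]
where the $b_m$ are matrix symbols of order zero whose principal parts do not depend on $t$.

\smallskip
{\it Step 3: G\aa rding's inequality.} Let $\psi_t\ge0$ be a cutoff supported where the symbols above are defined, and equal to one near $\overline\Gamma$ for $|\xi|\ge2Ct$. We take it bounded in $S^0$ and independent of $t$ for large $|\xi|$. Then $(1-\Op\psi_t)\chi$ is smoothing for each $t$.

Since $t\le|\xi|/C$ on the support of $\psi_t$, the nonnegative matrix symbols $\psi_t(L^+-c_0t)$ are bounded in $S^1$, {\it uniformly in $t$}. By the sharp G\aa rding inequality for systems \cite[Theorem 18.1.14 and the remarks following it]{H85}, the real parts of their quantizations are bounded below by $-C$.

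Next, $\Op(\psi_tb_m)$ is tame, and so is $\Op(\psi_tb_mp_m^t)-\Op(\psi_tb_m)P_m^t$. Thus the last sum in (\ref{eq:Bochner}) is at least
\[
c_0t\|v\|^2-\sum_m\|P_m^tv\|\left(C\|g\|+C_t\|g\|_{-1}\right)-C\|g\|^2-C_t\|g\|_{-1}^2 .
\]
The first sum in (\ref{eq:Bochner}) absorbs the terms containing $P_m^tv$. This proves (\ref{eq:block}).
\end{proof}

\subsection{The compactness property}
The operators $U$ are not unitary, so the estimates (\ref{eq:local}) at different points cannot simply be added. We use them instead to solve the equation approximately in each cone.

\begin{prop}\label{prop:compact}
For all sufficiently large $t$ the following holds. If $\epsilon_r\ge0$, $\epsilon_r\to0$, $f_r\to0$ weakly in $L^2(Y)$, and
\[
\|T_{\epsilon_r}^*f_r\|+\|T'_{\epsilon_r}f_r\|\to0,
\]
then $\|f_r\|\to0$.
\end{prop}
\begin{proof}
Suppose not. We may assume $\|f_r\|=1$. We omit the indices $r$ and $\epsilon_r$, and write $a\lesssim b$ for $\limsup_ra\le Cb$, with $C$ independent of $t$. Note that $\|f\|_{-1}\to0$.

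Cover the cosphere bundle by finitely many cones from Proposition \ref{prop:local}, and take a subordinate pseudodifferential partition of unity. These choices do not depend on $t$. It suffices to show, for each member $\chi$ of the partition, that
\begin{equation}\label{eq:goal}
|(\chi f,f)|\lesssim t^{-1/4}.
\end{equation}
Indeed, summation then gives $1\le Ct^{-1/4}$, which is false for large $t$.

Put $F=U^t\chi f$. Then $F\to0$ weakly, and
\[
S'F=U_+^t\left([T',\chi]f+\chi T'f\right).
\]
By (\ref{eq:tame}), $\|F\|+\|S'F\|\lesssim1$. Let $g=(1+SS^*+S'^*S')^{-1}F$, so that $\cQ(g,\cdot)=(F,\cdot)$. The sequence $g$ is bounded in the domain of $\cQ_0$. By the strong convergence noted in section 4.1, any weak limit $g_\infty$ satisfies $\cQ_0(g_\infty,\cdot)=0$. Hence $g\to0$ weakly, and $\|g\|_{-1}\to0$.

Choose $\chi'$ supported in the same cone as $\chi$ and equal to one near the essential support of $\chi$. By (\ref{eq:local}),
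\[
\cQ(g)=(F,g)=(F,\chi'g)+o(1)\le Ct^{-1/2}\cQ(g)^{1/2}+o(1).
\]
So $\cQ(g)\lesssim t^{-1}$.

Now write $F=Su+w+g$, where $u=S^*g$ and $w=S'^*S'g$. Since $S'S=0$, we have $S'w=S'F-S'g$. Therefore
\[
\|w\|^2=(S'w,S'g)\le\|S'F\|\,\|S'g\|\lesssim t^{-1/2}.
\]
Applying $(U^t)^{-1}$ gives $\chi f=T(U_-^t)^{-1}u+(U^t)^{-1}(w+g)$, and so
\[
(\chi f,f)=\left((U_-^t)^{-1}u,\,T^*f\right)+\left(w+g,\,((U^t)^{-1})^*f\right).
\]
The first term tends to zero. The second is $\lesssim t^{-1/4}$, by (\ref{eq:t}) applied to $f$ and the bounds on $w$ and $g$. Here we use
\begin{equation}\label{eq:t}
\|((U^t)^{-1})^*f\|\le C\|f\|+C_t\|f\|_{-1},
\end{equation}
which is a case of (\ref{eq:tame}). This proves (\ref{eq:goal}).
\end{proof}

\section{\bf Proofs of main theorems}

\subsection{Proof of Theorem \ref{thm:general}}
Fix $t$ for which Proposition \ref{prop:compact} holds with both signs in $J_\epsilon$. Put $\mathscr N_\epsilon=\ker T_\epsilon'\cap\ker T_\epsilon^*$.

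\smallskip
{\it Finite dimensionality.} Take all $\epsilon_r=0$. The proposition shows that $\mathscr N_0$ is finite dimensional, and that
\[
\|f\|\le C_t\|T_0^*f\|\qquad\text{for}\quad f\in\ker T_0'\cap\operatorname{Dom}T_0^*,\quad f\perp\mathscr N_0 .
\]
Hence the range of $T_0$ is $\ker T_0'\ominus\mathscr N_0$. By (\ref{eq:bdry}), $\sC^j_s\cong\mathscr N_0$. As $s$ is arbitrary, all the spaces $\sC^j_s$ are finite dimensional.

\smallskip
{\it Independence of $s$.} For $\epsilon>0$, the operator $J_\epsilon$ maps $H^{\pm1}(Y)$ isomorphically onto $L^2(Y)$. So $\ker T'_\epsilon/\operatorname{Range}T_\epsilon\cong\sC^j_{s\pm1}$. This quotient is finite dimensional, so the range of $T_\epsilon$ is closed and $\mathscr N_\epsilon\cong\sC^j_{s\pm1}$.

Let $f_r\in\mathscr N_{\epsilon_r}$ be unit vectors, with $\epsilon_r\to0$ and $f_r\to f$ weakly. Then $f\in\mathscr N_0$, and Proposition \ref{prop:compact} applies to $f_r-f$. Thus $f_r\to f$ in norm. Applying this to orthonormal bases, we get $\dim\sC^j_{s\pm1}\le\dim\sC^j_s$. Since this holds for all $s$ and both signs, the dimensions are equal.

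Suppose that a nonzero class in $\sC^j_{s+1}$ vanishes in $\sC^j_s$. Take the plus sign, and represent multiples of this class by unit vectors $f_r\in\mathscr N_{\epsilon_r}$. Along a subsequence they converge to a unit vector $f\in\mathscr N_0$. The vectors $(J_{\epsilon_r}^{-1})^tf_r$ lie in the range of $T_0$ and also converge to $f$. This is impossible, because that range is orthogonal to $\mathscr N_0$. So $\sC^j_{s+1}\to\sC^j_s$ is injective, and (1) follows.

\smallskip
{\it Vanishing.} Let $\mathscr X=\bigcup_sH^s(\Omega)$, and let $\sC^j=\Ext_R^j(M,\mathscr X)$ be the cohomology of the complex with coefficients in $\mathscr X$. It is the direct limit of the $\sC^j_s$. By (1), for $j\ge1$ it is a finite dimensional $R$-module, isomorphic as a vector space to each $\sC^j_s$. We compute it with a resolution of length $\ell$.

Let $j\ge1$ be the largest index with $\sC^j\ne0$, if there is one. Commuting endomorphisms of a finite dimensional space have a common left eigenvector. So there is $\eta\in\C^N$ with
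\begin{equation}\label{eq:corner}
\sC^j\Big/\sum_a(\zeta_a-\eta_a)\sC^j\ne0 .
\end{equation}
Consider the double complex obtained by tensoring with $\bigwedge^\bullet\C^N$, with second differential
\[
d_\eta=\sum_a(\zeta_a-\eta_a)\,dx_a\wedge .
\]
Taking first the cohomology of $D$, we see that (\ref{eq:corner}) is its total cohomology in degree $j+N$.

On the other hand, multiplication by $e^{i\eta\cdot x}$ conjugates $d_\eta$ to $-i$ times the exterior derivative. The de Rham complex with coefficients in $\mathscr X$ computes $H^\bullet(\Omega,\C)$ \cite{CM}. Taking this cohomology first, we see that the total cohomology vanishes in degrees above $\ell+b$. Hence $j+N\le\ell+b$, which proves (2).

A convex domain is $V$-pseudoconvex and has $b=0$, while $\ell\le N$ by Hilbert's syzygy theorem. This gives the last assertion.\qed

\subsection{Proofs of Theorems \ref{thm:CF} and \ref{thm:Hodge}}
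By Lemma \ref{lem:CF}, Theorem \ref{thm:general} applies with $N=4n$ and $\ell\le2n$. The domain $\Omega$ is pseudoconvex in $\C^{2n}$, hence Stein, so $b\le2n$. Thus $\sC^j_s=0$ for all $j\ge1$ and all $s$. This is the solvability asserted in Theorem \ref{thm:CF}, and the estimate follows from the open mapping theorem.

Taking $s=0$, we find that the range of $D_{j-1}$ in $L^2$ equals $\ker D_j$ for every $j\ge1$. So the ranges of $D_{j-1}$ and $D_j$ are closed, and
\[
\|u\|^2\le C\left(\|D_{j-1}^*u\|^2+\|D_ju\|^2\right),\qquad u\in\operatorname{Dom}D_{j-1}^*\cap\operatorname{Dom}D_j .
\]
Hence $\square_j$ has a bounded inverse $N_j$. The two terms of $\psi=\square_jN_j\psi$ are orthogonal because $D_jD_{j-1}=0$. If $D_j\psi=0$, the second term is orthogonal to $\psi$ as well, so it vanishes. Finally, $D_{j-1}^*N_j\psi$ is orthogonal to $\ker D_{j-1}$. Theorem \ref{thm:Hodge} is proved.\qed

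\begin{rem}
Let $n=1$, $k\geq2$, and let $\Omega$ be any bounded smooth domain. Then $\ell\le2$ and $b\le3$, so $\sC^2=0$, and $\sC^1=0$ if $H^3(\Omega,\C)=0$. Conversely, take $\eta=0$ in the double complex. Partial derivatives act trivially on de Rham cohomology, so the total cohomology in degree $5$ is $H^3(\Omega,\C)\otimes\sV_2$. Since $\sC^0$ contributes only in degrees at most $4$, we get $\sC^1\neq0$ when $H^3(\Omega,\C)\ne0$. This confirms the conjecture of \cite{CMW} that the first cohomology can be nontrivial. For $k=2$, this criterion is due to Li and Zhang \cite{LZ}, who work with sections smooth in the interior.
\end{rem}

\subsection{Proof of Theorem \ref{thm:counter}}
Let $1<\kappa\le2$, and put $w=z_3-\overline z_2$ and $r=-\re z_1$. Let $\Phi$ be a smooth convex nondecreasing function which vanishes on $[0,1]$ and tends to infinity. The domain
\[
\Omega=\{z\in\C^{2n};\ |w|^\kappa+|z_5|^2+\Phi(|z|^2)<r\}
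\]
is bounded and convex. Its boundary is of class $C^{1,\kappa-1}$, and is smooth if $\kappa=2$.

\smallskip
{\it Almost regular functions.} For $\lambda\ge1$, let $u^0$ consist of the first $k+1$ entries of
\[
e^{\lambda z_1}\left(\tfrac12\lambda w^2-\overline z_4,\ w,\ \lambda^{-1},\ 0,\ 0,\ldots\right).
\]
Substitution in (\ref{eq:D0}) gives $D_0u^0=0$; only the equations with $A=2$ and $A=4$ contain nonzero terms. Put $u=z_5^2u^0$ and $f=D_0u$. The only nonzero components of $f$ are
\[
f_{6,0}=2z_5we^{\lambda z_1}\qquad\text{and, if }k\ge2,\qquad f_{6,1}=2\lambda^{-1}z_5e^{\lambda z_1}.
\]
On $\Omega$ we have $|w|\le r^{1/\kappa}$ and $|z_5|\le r^{1/2}$. With $v_\lambda=\lambda^{-2-2/\kappa}$, integration gives
\begin{equation}\label{eq:f}
\|f\|_{L^2}\le C\lambda^{-\frac12-\frac1\kappa}v_\lambda^{1/2}.
\end{equation}

\smallskip
{\it An equation satisfied by regular functions.} If $D_0g=0$, then by (\ref{eq:D0}) the component $g_0$ is annihilated by all the minors $m_{AB}=\nabla_A^{0'}\nabla_B^{1'}-\nabla_B^{0'}\nabla_A^{1'}$. So it is annihilated by
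\[
\mathscr F=\partial_{z_5}m_{46}-\partial_{\overline z_6}m_{26}
=\partial_{z_1}\partial_{\overline z_6}^2+\partial_{z_5}^2\partial_{\overline z_4}-(\partial_{z_3}+\partial_{\overline z_2})\partial_{z_5}\partial_{\overline z_6}.
\]
Hence every solution $\widetilde u$ of $D_0\widetilde u=f$ satisfies
\begin{equation}\label{eq:F}
\mathscr F\widetilde u_0=\mathscr Fu_0=-2e^{\lambda z_1}.
\end{equation}

\smallskip
{\it The lower bound.} Use the coordinates $r,w,z_5$ and $z'=(\im z_1,z_2,z_4,z_6,\ldots)$. Fix a nonzero smooth function $\psi\ge0$ with compact support in $\{|w|^\kappa+|z_5|^2<r,\ |z'|<\frac14\}$. For large $\lambda$, the function
\[
\psi_\lambda=e^{-i\lambda\im z_1}\,\psi(\lambda r,\lambda^{1/\kappa}w,\lambda^{1/2}z_5,z')
\]
has compact support in $\Omega$, of volume $O(v_\lambda)$. Let $\mathscr F'$ be the transpose of $\mathscr F$. By (\ref{eq:F}),
\[
\left|\int\widetilde u_0\,\mathscr F'\psi_\lambda\right|=c_0v_\lambda .
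\]

The field $\partial_{z_3}+\partial_{\overline z_2}$ annihilates $w$ and $\overline w$. So in $\mathscr F'\psi_\lambda$, each $\partial_{z_1}$ costs a factor $\lambda$, each $\partial_{z_5}$ costs $\lambda^{1/2}$, and the remaining derivatives cost a constant. Thus $\mathscr F'\psi_\lambda=e^{-i\lambda\im z_1}\Psi_\lambda$, where $\Psi_\lambda$ and its derivative in $\im z_1$ have $L^2$ norms $O(\lambda v_\lambda^{1/2})$. Integration by parts in $\im z_1$ and interpolation give
\[
c_0v_\lambda\le C\lambda^{1-\delta}v_\lambda^{1/2}\|\widetilde u\|_{H^\delta},\qquad0\le\delta\le1 .
\]
Together with (\ref{eq:f}), this shows that every solution of $D_0\widetilde u=f$ satisfies
\[
\|\widetilde u\|_{H^\delta}\ge C^{-1}\lambda^{\delta+\frac1\kappa-\frac12}\|f\|_{L^2},
\]
and $f\ne0$ lies in the range of $D_0$.

Let $\lambda\to\infty$. With $\kappa=1+\theta$ and $\delta=0$, we conclude that the range of $D_0$ is not closed. Any element of its closure which is not in the range satisfies $D_1f=0$ and has no solution in $L^2$. This proves (1). With $\kappa=2$ we obtain (2).\qed

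\end{document}
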